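\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amssymb,latexsym}

\newcommand{\R}{{\mathbf R}}
\newcommand{\cat}{\operatorname{cat}}
\newcommand{\Cat}{\operatorname{Cat}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newenvironment{proof}{\par\noindent{\bf Proof.} }{\ $\Box$\par\medskip}

\title{Mean Visiting Times and Lusternik -- Schnirelman Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper we give a short proof of a theorem of M.~Farber, which estimates the number of zeros of a vector field with a Lyapunov 1-form from below by the homotopy invariant $\Cat(M,\xi)$. The original proof depends on neighbourhoods of the zeros which are convex with respect to the flow and have continuous entrance and exit times. We show that ordinary metric balls suffice: the trajectories which meet a small ball can be contracted by flowing to the mean time of their visits to it. The argument does not require the field to be a gradient near its zeros.
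\end{abstract}

\section{Introduction}

One way to prove the Lusternik -- Schnirelman inequality is to collect, for each critical point, the gradient trajectories which pass close to it. The resulting open sets cover the manifold, and the work lies in showing that each of them is null-homotopic.

Farber \cite{F2} carried out this plan for a vector field $v$ on a closed manifold $M$ which has a Lyapunov 1-form in a class $\xi\in H^1(M;\R)$. He assumed that the zeros of $v$ are isolated in the chain recurrent set, and imposed a regularity condition on the trajectories which stay away from the zeros. His main theorem (\cite{F2}, Theorems 6.5 and 6.6) says that $v$ then has at least $\Cat(M,\xi)$ zeros.

The difficult part of his proof is to produce, around each zero, a neighbourhood which every trajectory visits at most once, with continuous entrance and exit times. Such neighbourhoods have remained a tool of the subject: the survey \cite{FS} devotes a section to their existence, and Watanabe \cite{Wa} constructs them for continuous flows. Latschev \cite{L} and Farber and Kappeler \cite{FK} treat wider classes of flows, but their estimates involve other versions of the category in place of $\Cat(M,\xi)$. For $\xi=0$ there are proofs by Razvan \cite{R}, using Morse decompositions, and by Weber \cite{We}, using Conley pairs.

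In this paper we prove Farber's theorem without constructing any special neighbourhood. A trajectory may enter and leave a small ball around a zero many times, but between two visits it stays in a fixed disc. It therefore lies in that disc at any {\it average} of its visiting times. Unlike the time of first entrance, a suitable average depends continuously on the initial point, and this gives the contraction. Besides elementary analysis and Riemannian geometry, we use only one textbook property of Euclidean neighbourhood retracts, stated in \S\ref{review}.

The general form of the cover and the treatment of the trajectories avoiding the zeros are taken from \cite{F2}. So is the idea of obtaining a chain recurrent point as a limit of returning trajectories. Integration along trajectories is an old device, used by Whitney \cite{Wh} to construct local sections, and averaging is the standard way to choose points continuously in convex sets, cf.\ \cite{M}. Our contribution is the observation that averaging makes convex neighbourhoods unnecessary here.

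\section{A review of paper \cite{F2}}\label{review}

Throughout, $M$ is a closed smooth Riemannian manifold with distance $d$, and $v$ is a smooth vector field on $M$ with flow $(x,t)\mapsto x\cdot t$. From \cite{F2} we need only the following definitions.

\subsection{The invariant $\Cat(M,\xi)$}

\begin{definition}\label{defcat}
Let $\omega$ be a closed 1-form in the class $\xi\in H^1(M;\R)$. Then $\Cat(M,\xi)$ is the smallest $k$ for which $M$ is a union of open sets $F,F_1,\dots,F_k$ such that:
\begin{enumerate}
\item[(a)] the inclusions of $F_1,\dots,F_k$ into $M$ are null-homotopic;
\item[(b)] the inclusion $h_0:F\to M$ extends to a homotopy $h_t:F\to M$, $t\in\R$, with
\[
\lim_{t\to\pm\infty}\ \int_x^{h_t(x)}\omega\,=\,\pm\infty\quad\mbox{uniformly in } x\in F.
\]
\end{enumerate}
The integral is taken along the path $h_s(x)$, with $s$ running from $0$ to $t$.
\end{definition}

The set $F$ may be empty. The choice of $\omega$ is irrelevant, since adding $df$ changes the integrals by at most $2\max|f|$.

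\subsection{Assumptions on the flow}

\begin{definition}\label{defchain}
A point $z\in M$ is chain recurrent if for all $\eta>0$ and $T>0$ one can find points $y_0,\dots,y_m$ and times $s_0,\dots,s_m>T$ with
\[
d(z,y_0)<\eta,\qquad d(y_j\cdot s_j,\,y_{j+1})<\eta\quad(0\le j<m),\qquad d(y_m\cdot s_m,\,z)<\eta.
\]
\end{definition}

These points form the chain recurrent set $R_v$, which contains all zeros of $v$.

\begin{definition}\label{deflyap}
A smooth closed 1-form $\omega$ is a Lyapunov 1-form for $v$ if $\omega(v)>0$ wherever $v\neq0$.
\end{definition}

In \cite{F2} it is also required that near each zero $v$ be the gradient of a primitive of $\omega$ for some metric. We omit this requirement, so our statements include those of \cite{F2}.

For $\epsilon>0$ consider the flow-invariant set
\[
U_\epsilon=\{x\in M;\ d(x\cdot t,p)>\epsilon\ \mbox{ for all } t\in\R \mbox{ and all zeros } p \mbox{ of } v\}.
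\]
The regularity condition of \cite{F2} is:

\medskip
{\bf ($\ast$)} {\it $U_\epsilon$ is a Euclidean neighbourhood retract (ENR) for arbitrarily small values of $\epsilon>0$.}
\medskip

An ENR is a space homeomorphic to a retract of an open subset of a Euclidean space. We will use the fact that this property is independent of the embedding: {\it if a subset $Y\subset\R^N$ is an ENR, then $Y$ is a retract of an open subset of $\R^N$}; see \cite{D}, Chapter IV, \S 8.

\subsection{Comparison with the original argument}

A set is called $v$-convex if the times at which any given trajectory lies in it form an interval. In \cite{F2} the flow is lifted to the universal cover, where Lemma B.1 of \cite{F1} supplies convex neighbourhoods of the zeros. A study of their entrance and exit sets, with separate cases for bounded and unbounded return times, then yields convex neighbourhoods in $M$. Lemma B.1 is applied again for the continuity of the entrance and exit times, from which the contraction is assembled. Lemmas \ref{return} and \ref{mean} below replace all these steps, including Lemma B.1 itself. Neither of them uses the Lyapunov form.

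\section{Mean visiting times and the number of zeros}

Let $p$ be a zero of $v$ which is isolated in $R_v$. Fix a closed coordinate disc $B$ centred at $p$ whose boundary $\partial B$ is disjoint from $R_v$.

\begin{lemma}\label{return}
For all sufficiently small $\delta>0$, every segment of a trajectory whose two ends are at distance less than $\delta$ from $p$ is contained in $B$.
\end{lemma}

\begin{proof}
Otherwise there is a sequence of segments which meet $\partial B$ and whose ends tend to $p$. Thus we have points $z_n\in\partial B$ and times $a_n,b_n\ge0$ with
\[
z_n\cdot(-a_n)\to p,\qquad z_n\cdot b_n\to p.
\]
We may assume that $z_n\to z\in\partial B$. If a subsequence of $b_n$ had a finite limit $b$, then $z\cdot b=p$, which is impossible since $p$ is fixed by the flow and $z\ne p$. Hence $b_n\to\infty$, and likewise $a_n\to\infty$. Given $\eta$ and $T$, the chain
\[
y_0=z_n,\quad s_0=b_n,\qquad y_1=z_n\cdot(-a_n),\quad s_1=a_n
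\]
satisfies Definition \ref{defchain} for large $n$, because $y_0=y_1\cdot s_1=z_n$ tends to $z$, while $y_0\cdot s_0$ and $y_1$ both tend to $p$. So $z\in R_v\cap\partial B$, a contradiction.
\end{proof}

\begin{lemma}\label{mean}
For $\delta$ as in Lemma \ref{return}, the inclusion into $M$ of the open set
\[
W(p,\delta)=\{x\in M;\ d(x\cdot t,p)<\delta\ \mbox{ for some } t\in\R\}
\]
is null-homotopic.
\end{lemma}

\begin{proof}
The continuous weight
\[
w(x,t)=e^{-|t|}\,\max\{0,\ \delta-d(x\cdot t,p)\}
\]
is positive exactly when $d(x\cdot t,p)<\delta$. Define the {\it mean visiting time} of a point $x\in W(p,\delta)$ by
\begin{equation}
\tau(x)=\frac{\int_{\R}t\,w(x,t)\,dt}{\int_{\R}w(x,t)\,dt}.
\end{equation}
The denominator is positive. Since $0\le w(x,t)\le\delta e^{-|t|}$, both integrals are finite and continuous in $x$, by dominated convergence. Hence $\tau$ is continuous.

As $\int_\R(t-\tau(x))\,w(x,t)\,dt=0$, there are times $a\le\tau(x)\le b$ with $w(x,a)>0$ and $w(x,b)>0$. Lemma \ref{return}, applied to the segment $x\cdot[a,b]$, gives $x\cdot\tau(x)\in B$. Therefore
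\[
(x,s)\mapsto x\cdot(s\,\tau(x)),\qquad s\in[0,1],
\]
deforms $W(p,\delta)$ into the contractible set $B$.
\end{proof}

We can now prove Farber's theorem.

\begin{theorem}\label{main}{\rm (Theorem 6.6 in \cite{F2})}
Suppose that a smooth vector field $v$ on a closed manifold $M$ has a Lyapunov 1-form $\omega$ in the class $\xi\in H^1(M;\R)$. If $(\ast)$ holds and every zero of $v$ is isolated in $R_v$, then $v$ has at least $\Cat(M,\xi)$ zeros.
\end{theorem}

Its contrapositive is Theorem 6.5 of \cite{F2}: under $(\ast)$, a field with a Lyapunov 1-form in the class $\xi$ and fewer than $\Cat(M,\xi)$ zeros has a zero which is not isolated in $R_v$.

\medskip
\begin{proof}
The zeros form a compact discrete set $\{p_1,\dots,p_k\}$, where $k\geq 0$. Take $\delta>0$ so small that Lemma \ref{mean} applies to each of them. The open sets $F_j=W(p_j,\delta)$ then satisfy condition (a) of Definition \ref{defcat}. By $(\ast)$, choose $0<\epsilon<\delta$ such that $U_\epsilon$ is an ENR. If a point lies in no $F_j$, its trajectory stays at distance at least $\delta>\epsilon$ from the zeros. Thus
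\[
M=U_\epsilon\cup F_1\cup\dots\cup F_k,
\]
and it remains to find an open set $F\supset U_\epsilon$ satisfying condition (b).

Embedding $M$ in some $\R^N$ and using that $U_\epsilon$ is an ENR, we obtain an open set $O\subset M$ containing $U_\epsilon$ and a retraction $r:O\to U_\epsilon$. Let $\rho>0$ be less than the injectivity radius of $M$, and put
\[
F=\{x\in O;\ d(x,r(x))<\rho\}.
\]
This set is open and contains $U_\epsilon$. For $x\in F$ the shortest geodesic $\gamma_x:[0,1]\to M$ from $x$ to $r(x)$ is unique and depends continuously on $x$. We follow it first, and then follow the flow:
\begin{equation}
h_t(x)=\left\{
\begin{array}{ll}
r(x)\cdot(t+1)&\mbox{for } t\le-1,\\
\gamma_x(|t|)&\mbox{for } |t|\le1,\\
r(x)\cdot(t-1)&\mbox{for } t\ge1.
\end{array}\right.
\end{equation}
The integral of $\omega$ along $\gamma_x$ has absolute value at most $C=\rho\max_M\|\omega\|$. The trajectory of $r(x)\in U_\epsilon$ lies in the compact set of points at distance at least $\epsilon$ from all the zeros, and on this set $\omega(v)\ge c$ for some $c>0$. Hence for all $x\in F$ and $t\ge1$,
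\[
\int_x^{h_t(x)}\omega\ \ge\ c(t-1)-C,\qquad
\int_x^{h_{-t}(x)}\omega\ \le\ -c(t-1)+C.
\]
This proves (b), and so $\Cat(M,\xi)\le k$.
\end{proof}

\end{document}
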